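# Parameterized Verification of Quantum Programs with Arbitrarily Many Fourier Transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that equivalence and input-output correctness, for all register sizes at once, are decidable for quantum programs that combine any number of exact quantum Fourier transforms with Presburger-definable arithmetic, quadratic phase gates, and measurements. The register dimension may range over all powers of two, all primes, or all positive integers. Verification reduces to the vanishing of multidimensional incomplete quadratic Gauss sums, for which we prove a Skolem–Mahler–Lech theorem and a computable cutoff. Decidability persists when the programs also run weighted tree transducers on a separate array of qubits, and fails when integer multiplication is added.

## 1 Introduction

A quantum algorithm describes one circuit for every input size, so verifying it means verifying infinitely many circuits. Abdulla et al. [1] made this automatic for circuit families described by weighted tree transducers. Their broader goal is the automatic verification of general parameterized programs, with the quantum Fourier transform (QFT) as a motivating example.

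The QFT of unbounded size lies outside their method, and outside the later weighted-automata method of Chuklanov [7]. Its amplitudes generate number fields of unbounded degree, and its transducers need exponentially many states (Remark 6.3). Even the standard Fourier adder is therefore out of reach.

We show that **parameterized verification is decidable with no restriction on the number or placement of Fourier transforms**, provided the transformed registers are treated as numbers. Between transforms, a program may add and compare registers, branch on any Presburger condition, apply quadratic phases, and measure. We call such programs *word-level*. To our knowledge, no decision procedure was known for them. The result has three components.

**First, we represent programs by Gauss sums.** These are sums of roots of unity with quadratic exponents over Presburger-definable sets. Each verification question becomes the question whether one sum $G(N)$ vanishes at every allowed register dimension $N$.

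**Second, we describe the zeros of a Gauss sum.** There is a computable $q$ such that, on each residue class modulo $q$, the sum is either eventually zero or has finitely many zeros. This transfers questions about powers of two to questions about arithmetic progressions.

**Third, we prove a cutoff theorem.** Which alternative holds is determined by the values of $G$ on a computable finite interval (Theorem 5.4).

The procedure extends to a class that also contains the transducer circuits of [1] (Theorem 6.2). It is a decidability result: the cutoff is far too large for direct use. It concerns one size parameter, and it leaves open the case where a single register undergoes both Fourier transforms and arbitrary bitwise transducers.

## 2 Quantum Registers and Gauss Sums

Write $e(x)=e^{2\pi i x}$. On a register of dimension $N$, consider the Fourier transform and a phase gate:
$$F|x\rangle=N^{-1/2}\sum_{y=0}^{N-1}e(xy/N)|y\rangle,\qquad \Theta|x\rangle=e(x^2/2N)|x\rangle .$$
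The identity $\Theta F^\dagger\Theta F^\dagger\Theta=e(1/8)F^\dagger$ holds for every even $N$, by Gauss's evaluation of complete quadratic sums. It fails for $N=1$. Correctness can thus depend on which sizes are allowed.

Comparisons make the sums incomplete. Start in $|0\rangle$, apply $F$ and $\Theta$, project onto $x<N/3$, and apply $F^\dagger$. The amplitude of $|0\rangle$ is
$$N^{-1}\sum_{0\le x<N/3}e(x^2/2N).$$
Every further transform adds a summation variable, and the resulting quadratic form may be indefinite or degenerate.

Our method needs no closed form for these sums. Suppose that a large $N$ is the first size at which a sum is nonzero. After scaling, its value is an algebraic integer. Its Galois conjugates essentially replace $1/N$ in the exponent by $a/N$. If $a/N$ is close to a fraction of smaller denominator, that conjugate can be extrapolated from smaller sizes, where the sum vanishes, and so it is very small. There are enough such conjugates to make the product of all conjugates less than one in absolute value. This is impossible.

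## 3 Formal Definitions

*Basics.* The variable $N$ ranges over positive integers, $|\cdot|$ is the maximum norm, and $\zeta_M=e(1/M)$. A *weight* is a function on $\mathbb Z^r$ with finitely many values, all algebraic, whose level sets are given by Presburger formulas.

### 3.1 Gauss Sums

A *Gauss sum* with arguments $z\in\mathbb Z^p$ is a function
$$G(N,z)=N^{-j}\sum_{x\in\mathbb Z^k}w(N,z,x)\,e\!\left(\frac{P(x)}{dN}\right).$$
Here $j\ge0$ and $d\ge1$ are integers, and $P$ is an integer polynomial of degree at most two with $P(0)=0$. The weight $w$ vanishes unless $|z|,|x|\le BN$, for a given integer $B$. Allowing $P$ to involve $z$, $N$, or a constant term adds nothing, since $w$ can force coordinates of $x$ to equal $z_i$, $N$, or $1$.

### 3.2 Word-Level Programs

A *register* has dimension $c$ or $cN$, for a constant integer $c\geq1$. A *word-level operator* is a family of matrices $U_N$ between finite lists of registers, such that $\langle z'|U_N|z\rangle$ is a Gauss sum in $(z,z')$. A *word-level program* is a finite sequence of such operators, and it denotes their product. Theorem 6.1 shows that the following gates are available:

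1. the Fourier transform on any register;
2. any bijection of basis states with a Presburger-definable graph, such as addition, comparison, addition modulo the content of another register, or splitting off a top or bottom qubit;
3. the phase $e(P(z)/dN)$, for an integer polynomial $P$ of degree at most two in the register contents;
4. any fixed matrix with algebraic entries on registers of constant dimension;
5. allocation of a register in state $|0\rangle$, and projection onto a Presburger-definable set of basis states;
6. adjoints and Presburger-controlled versions of these gates.

## 4 Parameterized Verification of Quantum Programs

Let $\mathcal S$ be the set of powers of two, of primes, or of all positive integers. We consider two tasks, each quantified over all $N\in\mathcal S$.

1. *Relational verification.* The columns of word-level operators $\mathrm{Pre}$ and $\mathrm{Post}$ list input states and expected output states. We ask whether $U_N\mathrm{Pre}_N=\mathrm{Post}_N$.
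2. *Equivalence checking.* We ask whether $U_N=U'_N$, either exactly or up to a global phase that may depend on $N$. For programs that measure or discard registers, we ask whether their channels agree.

**Theorem 4.1.** *Both tasks are decidable for word-level programs, for each of the three sets $\mathcal S$.*

The proof is completed in Section 6.1. We first give some instances.

### 4.1 Arithmetic Circuits

Draper's adder [9] applies $F$ to the second of two registers, multiplies $|x,y\rangle$ by $e(xy/N)$, and applies $F^\dagger$. Its specification, $|x,y\rangle\mapsto|x,x+y\bmod N\rangle$, is a gate of type 2.

Beauregard's modular adder [5], a component of Shor's algorithm, alternates such additions with sign tests. It uses six transforms, counting the outer pair. Storing the addend and the modulus in registers makes its correctness, for all widths and all moduli, one instance of relational verification.

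### 4.2 The Fourier Circuit

For $x=Nx_1+x'$ and $y=2y'+y_0$ with bits $x_1,y_0$, we have
$$e(xy/2N)=(-1)^{x_1y_0}\,e(x'y_0/2N)\,e(x'y'/N).$$
This equates the transform of dimension $2N$ with a Hadamard gate, a phase gate, and the transform of dimension $N$. Thus the induction step for the textbook QFT circuit is an instance of equivalence checking.

### 4.3 Amplitude Amplification

Let $W=(I-2|\psi\rangle\langle\psi|)O$, where $\psi$ is a word-level unit vector and $O$ is a word-level Hermitian involution. The span of $\psi$ and $O\psi$ is invariant, and $W=O$ on its orthogonal complement. So the minimal polynomial of $W$ has degree at most four.

Suppose two programs each contain at most $h$ such blocks $W^t$, with a common iteration count $t$. For each $N$, their difference satisfies a linear recurrence in $t$ of order at most $2\cdot4^h$. Applying Theorem 4.1 for $t<2\cdot4^h$ decides exact equivalence for all sizes and all iteration counts.

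## 5 Properties and Operations over Gauss Sums

### 5.1 Closure Properties

**Lemma 5.1.** *Gauss sums are effectively closed under products, sums with the same arguments, complex conjugation, and summation over an argument. They include the algebraic constants and $N^{\pm1/2}$.*

*Proof.* For products, use a common $d$ and disjoint summation variables. For conjugation, conjugate $w$ and negate $P$. To sum over an argument, move it into $x$.

For sums, first equalize $d$, and equalize $j$ by adding dummy variables ranging over $[0,N)$. Then use variables $(s,x,x')$ and the polynomial $P(x)+P'(x')$. The weight is $w$ if $s=0$ and $x'=0$, is $w'$ if $s=1$ and $x=0$, and is zero otherwise.

Finally, Gauss's formula gives $\sum_{0\le x<4N}e(x^2/4N)=2(1+i)\sqrt N$. ∎

### 5.2 A Normal Form

For the rest of this section, $G$ has no arguments besides $N$. We reduce to weights that read only the lowest and highest digit of each variable.

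**Lemma 5.2.** *One can compute integers $D\ge2$, $k$, $j$ and a polynomial $P$ as above such that, on each residue class of $N$ modulo $D$, we have $G(N)=N^{-j}S(N)$ with*
$$S(N)=\sum_{x\in[0,DN)^k}v\bigl(x\bmod D,\lfloor x/N\rfloor\bigr)\,e\!\left(\frac{P(x)}{DN}\right).\tag{1}$$
*The finite table $v$ is computable from the class. Its values lie in $K(\zeta_D)$, where $K$ is a Galois number field whose abelian subfields all lie in $\mathbb Q(\zeta_D)$.*

*Proof.* By quantifier elimination, $w(N,x)$ is determined by the residues of $N$ and $x$ modulo some $D_0$, and by finitely many inequalities $L_i(x)+\alpha_iN\ge0$. The $L_i$ are affine and all coefficients are integers.

Let $K$ be a Galois number field containing the values of $w$. Choose an even multiple $D$ of $dD_0$ such that $\mathbb Q(\zeta_D)$ contains the abelian subfields of $K$. It exists by the Kronecker–Weber theorem and can be found by search. Take it so large that, with $M=DN$, the bound $|x|\le(B+1)N$ implies $|x|<M/2$ and $|L_i(x)+\alpha_iN|<M/2$.

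Let each coordinate of $x$ range over $[-(B+1)N,(B+1)N)$, and replace it by its residue in $[0,M)$. This preserves the phase $e((D/d)P(x)/M)$. Membership in the range can be read from $\lfloor x/N\rfloor$.

For each inequality, add a variable $u_i\in[0,M)$ and the factor
$$\frac1M\sum_{y_i=0}^{M-1}e\!\left(\frac{y_i(L_i(x)-u_i)}M\right)e\!\left(\frac{\alpha_iy_i}D\right).$$
It is $1$ if $u_i\equiv L_i(x)+\alpha_iN\pmod M$, and $0$ otherwise. The inequality then holds exactly when $\lfloor u_i/N\rfloor<D/2$. This gives (1) in the variables $(x,u,y)$. ∎

### 5.3 Interpolating between Sizes

Call $\rho\colon(0,\infty)\to\mathbb C$ *tame* if it is real-analytic, is bounded by $Ce^{Ct}$ for some $C$, and for small $t$ has the form
$$\rho(t)=\sum_{\beta=0}^{p}h_\beta(\sqrt t)\log^\beta t,\qquad h_\beta\text{ meromorphic at }0.\tag{2}$$
Put $\hat\rho(\mu)=\int_0^\infty e^{-2\pi\mu t}\rho(t)\,dt$. Tame functions form a vector space. It is closed under rescaling $t$, and under $\rho\mapsto2\pi\int_0^t\rho$, which divides $\hat\rho$ by $\mu$.

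If a tame $\rho$ is not identically zero, analyticity forces (2) to have a nonzero leading term. Substituting $t=u/\mu$ and applying dominated convergence gives
$$\hat\rho(\mu)\sim\gamma\,\mu^{\alpha}\log^\beta\mu\quad(\mu\to\infty),\qquad \gamma\ne0,\quad \alpha\in\tfrac12\mathbb Z.\tag{3}$$

For integers $b$ and $c,\ell\ge1$, define
$$S_{b,c,\ell}(N)=\sum_{x\in[0,DN)^k}v\bigl(x\bmod D,\lfloor x/N\rfloor\bigr)\,e\!\left(\Bigl(\frac bc+\frac{\ell}{cDN}\Bigr)P(x)\right).$$
In particular, $S=S_{0,1,1}$.

**Theorem 5.3.** *From $P$ and $D$ one can compute a multiple $q$ of $D$. Given also a bound on $|v|$, one can compute $C\ge1$ with the following property. For all $b,c,\ell$ and every residue class modulo $qc\ell$, there is a tame $\rho$ with $|\rho(t)|\le(2c\ell)^Ce^{Ct}$ such that*
$$S_{b,c,\ell}(N)=\mu^{k+1}\hat\rho(\mu),\qquad \mu=\frac N{qc\ell},$$
*for every $N$ in the class with $\mu\ge C$.*

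The proof is in Appendix A. We will use both that the formula is exact and that its constants are uniform in $b,c,\ell$.

### 5.4 Zeros and Cutoffs

**Theorem 5.4.** *Given a Gauss sum $G$, one can compute $q$ and $N_0$ such that the following are equivalent for every residue class $R$ modulo $q$:*

- *(a) $G$ vanishes on $R\cap[N_0,2N_0)$;*
- *(b) $G$ vanishes on $R\cap[N_0,\infty)$;*
- *(c) $G$ has infinitely many zeros in $R$.*

We call such a class *null*.

*Proof.* Replace $G$ on $R$ by its normal form $S$, scaled so that the values of $v$ are algebraic integers. Take $q$ and $C$ from Theorem 5.3, with $C$ valid for all Galois conjugates of $v$. We require $N_0\ge Cq$. There are finitely many classes, so it suffices to find $N_0$ for each.

Clearly (b) implies (a) and (c). If (c) holds, apply Theorem 5.3 to $S_{0,1,1}$. By (3) we get $\rho=0$, which gives (b).

Now assume (a), and let $N\ge2N_0$ be the least element of $R\cap[N_0,\infty)$ with $S(N)\ne0$. We derive a computable bound on $M=DN$ that is independent of $N_0$. Choosing $N_0$ above that bound proves (b).

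*Step 1: small conjugates.* Call $(c,\ell)$ *admissible* if $1\le c,\ell<\sqrt M$ and $c,\ell,M$ are pairwise coprime. Such a pair determines a unit $a$ modulo $M$ by $ac\equiv\ell$. Distinct pairs give distinct units, because $\ell c'\equiv\ell'c\pmod M$ forces $\ell c'=\ell'c$. Put $\mu(a)=N/(qc\ell)$ for these units, and $\mu(a)=0$ for all other units.

Let $\sigma\in\mathrm{Gal}(K(\zeta_M)/\mathbb Q)$ send $\zeta_M$ to $\zeta_M^a$. We claim that
$$|\sigma S(N)|\le M^{C_1}2^{-\mu(a)/2}\tag{4}$$
for a computable $C_1$. If $\mu=\mu(a)<4C$, this follows by bounding the sum term by term.

Otherwise put $r=\lfloor\mu/4\rfloor$ and $b=(ac-\ell)/M$. For $0\le n\le r$, put
$$N_n=N-nqc\ell,\qquad M_n=DN_n,\qquad a_n=a-nDqb\ell .$$
(Within this step, index $n=0$ refers to $N$, $M$ and $a$ themselves.) Then $a_nc-bM_n=\ell$, so
$$\frac{a_n}{M_n}=\frac bc+\frac{\ell}{cDN_n}.$$
A prime dividing $a_n$ and $M_n$ would divide $\ell$, and hence also $M$. So $a_n$ is a unit modulo $M_n$.

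We have $a_n\equiv a\pmod D$ and $K\cap\mathbb Q(\zeta_{M_n})\subseteq\mathbb Q(\zeta_D)$. Therefore some automorphism of $K(\zeta_{M_n})$ agrees with $\sigma$ on $K(\zeta_D)$ and sends $\zeta_{M_n}$ to $\zeta_{M_n}^{a_n}$. It maps $S(N_n)$ to $S^\sigma_{b,c,\ell}(N_n)$, where the superscript means that $v$ is replaced by $\sigma v$.

For $1\le n\le r$, the size $N_n$ lies in $R\cap[3N/4,N)$, so $S(N_n)=0$. The function $\rho$ that Theorem 5.3 provides for $S^\sigma_{b,c,\ell}$ thus satisfies
$$\sigma S(N)=\mu^{k+1}\hat\rho(\mu),\qquad\hat\rho(\mu-1)=\dots=\hat\rho(\mu-r)=0.$$
Taking the $r$-th finite difference gives
$$\hat\rho(\mu)=\sum_{n=0}^r(-1)^n\binom rn\hat\rho(\mu-n)=\int_0^\infty e^{-2\pi(\mu-2r)t}\bigl(e^{-2\pi t}(e^{-2\pi t}-1)\bigr)^r\rho(t)\,dt .$$
Since $u(1-u)\le1/4$ on $[0,1]$ and $\mu-2r\ge2C$, we obtain $|\hat\rho(\mu)|\le(2M)^C4^{-r}$. As $\mu\le M$, this proves (4).

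*Step 2: counting them.* Let $h$ be the sum of $1/c$ over the positive integers $c<\sqrt M$ coprime to $M$. Every positive integer factors into a part coprime to $M$ and a part whose prime factors divide $M$. Hence, with $\varphi$ denoting Euler's function,
$$\tfrac12\log M\le\sum_{c<\sqrt M}\frac1c\le h\,\frac M{\varphi(M)}.$$
Extracting greatest common divisors, and using $\sum g^{-2}<2$, shows that the sum of $1/(c\ell)$ over admissible pairs is at least $h^2/2$. Therefore
$$\frac1{\varphi(M)}\sum_a\mu(a)\ \ge\ \frac{\varphi(M)}M\cdot\frac{\log^2M}{8Dq}.\tag{5}$$

*Step 3: the norm.* The product of all $\sigma S(N)$ is a nonzero rational integer, and every unit $a$ arises from equally many $\sigma$. Averaging the logarithm of (4) and using (5) gives
$$\frac{\varphi(M)}M\log M\le X,\qquad X=24C_1Dq .$$
If $M$ has $\omega$ distinct prime factors, then $\varphi(M)/M\ge1/(\omega+1)$ and $(\omega+1)!\le M$. So $\log((\omega+1)!)\le\log M\le X(\omega+1)$. This forces $\omega+1\le e^{X+1}$, and hence $\log M\le Xe^{X+1}$. ∎

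**Corollary 5.5.** *It is decidable whether a Gauss sum vanishes on $\mathcal S$.*

*Proof.* Each value $G(N)$ is a computable algebraic number, so condition (a) decides which classes are null. We can list the classes that meet $\mathcal S$ infinitely often, and the finitely many elements of $\mathcal S$ outside them. For powers of two this uses the eventual periodicity of $2^n\bmod q$, and for primes it uses Dirichlet's theorem.

If a listed class is not null, the answer is no by (c). Otherwise, by (b), only finitely many known values remain to be tested. ∎

## 6 Gauss Sums for Quantum Gates

### 6.1 Word-Level Gates

**Theorem 6.1.** *Word-level operators are effectively closed under sums, products, tensor products, adjoints, and complex conjugation. They include all gates of Section 3.2.*

*Proof.* Closure follows entrywise from Lemma 5.1. Gates of types 2, 4 and 5 have weights as entries, and type 3 adds a quadratic phase. The transform of dimension $cN$ has entries $(cN)^{-1/2}e(xy/cN)$. A controlled gate is $\Pi\otimes U+(I-\Pi)\otimes I$, with $\Pi$ of type 5. ∎

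*Proof of Theorem 4.1.* Each task asks whether a word-level operator $X_N$ vanishes on $\mathcal S$:

- For relational verification, take $X=U\,\mathrm{Pre}-\mathrm{Post}$.
- For exact equivalence, take $X=U-U'$.
- For equivalence up to phase, take $X=U\otimes\overline U-U'\otimes\overline{U'}$.
- For channels, represent each step by $\sum_zA_z\otimes\overline{A_z}$, where the Kraus operators $A_z$ are indexed by the measured or discarded contents. These matrices are word-level by Lemma 5.1. Multiply them along each program and subtract.

In each case $\mathrm{tr}(X_N^\dagger X_N)$ is a Gauss sum that vanishes exactly when $X_N$ does. Apply Corollary 5.5. ∎

### 6.2 Adding Transducers

Consider an additional array of $n$ qubits, labelled by a word $u$ of length $n$ over a finite alphabet. Where defined, a weighted tree transducer [1] with algebraic weights acts on this array by
$$\langle y|T_u|x\rangle=\alpha^{\mathsf T}A_{u_1}^{y_1x_1}\cdots A_{u_n}^{y_nx_n}\beta,\tag{6}$$
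with vectors and matrices indexed by its states. A *hybrid gate* is a finite sum of operators $T_u\otimes U_{2^n}$, with $U$ word-level. A *hybrid program* is a finite sequence of hybrid gates. The array and the registers can, for example, exchange quantum information through shared ancillas.

**Theorem 6.2.** *It is decidable whether two hybrid programs agree for all words $u$ in a given regular language.*

*Proof.* Operators of the form (6) are closed under products, so the difference $X_u$ of the programs is a hybrid gate. Let $f(n)$ be the sum of $\mathrm{tr}(X_u^\dagger X_u)$ over the allowed words of length $n$. We must decide whether $f=0$.

Expand $f$ using Kronecker products of the matrices in (6) with those of a deterministic automaton for the language. This writes $f(n)$ as a finite sum of algebraic linear recurrence sequences multiplied by Gauss sums at $2^n$. Beyond a computable threshold,
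$$f(n)=\sum_{\lambda,p}\lambda^nn^pG_{\lambda,p}(2^n),$$
with nonzero algebraic $\lambda$.

Call a ratio $\lambda/\lambda'$ *degenerate* if it is a root of unity times an integer power of $\sqrt2$. Since $2^{\pm n/2}=N^{\pm1/2}$, terms with degenerate ratio can be merged on suitable residue classes of $n$. We may thus work on finitely many progressions of $n$, on each of which no two distinct bases have degenerate ratio. After refining and dropping initial terms, $2^n$ stays in one class $R$ modulo a common multiple of the moduli $q$ of all $G_{\lambda,p}$.

We claim that if $f$ vanishes on such a progression, then each $G_{\lambda,p}$ has infinitely many zeros in $R$. The theorem then follows as in Corollary 5.5.

Put $H_\lambda(N)=\sum_p(\log_2N)^pG_{\lambda,p}(N)$. For large $N\in R$, Theorem 5.3 writes each $G_{\lambda,p}$ as $N^j\hat\rho(N)$, with $j\in\mathbb Z$ and $\rho$ tame. Functions of this form are closed under addition.

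They are also closed under multiplication by $\log N$. Indeed, $N^{-1}\log N$ is the transform of an affine function of $\log t$, and the convolution $t\int_0^1\rho(ts)\log(t(1-s))\,ds$ is tame. It is analytic because $\rho$ is holomorphic and bounded on a thin sector around any interval $(0,t_0]$. Its expansion (2) follows by termwise integration.

By (3), each $H_\lambda$ is therefore eventually zero on $R$, or asymptotic to $\gamma N^\alpha\log^\beta N$ with $\gamma\ne0$ and $\alpha\in\frac12\mathbb Z$. Suppose the second case occurs. Keep the terms for which $(|\lambda|2^\alpha,\beta)$ is lexicographically largest, and divide by their common order of growth. We get $\sum\gamma_\lambda(\lambda/|\lambda|)^n\to0$ along the progression, with all $\gamma_\lambda\neq0$. No two of these bases differ by a root of unity. So the mean square of the sum tends to $\sum|\gamma_\lambda|^2>0$, a contradiction.

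Thus every $H_\lambda$ is eventually zero on $R$. If $N$ is not a power of two, then $\log_2N$ is transcendental by the Gelfond–Schneider theorem. The numbers $G_{\lambda,p}(N)$ are algebraic, so they all vanish at every large such $N\in R$. ∎

**Remark 6.3.** Transducers need exponentially many states for the exact QFT, even without the final reversal; see [8] for exact cut ranks. To see this, cut (6) after $h=\lfloor n/2\rfloor$ qubits. Set the input bits before the cut and the output bits after it to zero. Up to scaling, what remains is the Vandermonde matrix $e(xy/2^n)$, with $0\le y<2^h$ and $0\le x<2^{n-h}$. Its rank $2^h$ is a lower bound on the number of states. In particular, the $O(n^2)$ bound stated in [1, Section 6.1] cannot hold for the standard rotation angles.

### 6.3 Adding Multiplication

**Theorem 6.4.** *Add a gate that flips a qubit exactly when three registers satisfy $xy=z$ over the integers. Then equivalence is undecidable, for each choice of $\mathcal S$.*

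*Proof.* It is undecidable whether a system of linear equations and equations $x_ix_j=x_l$ has a solution in natural numbers [14]. Given a system, allocate one ancilla per equation and compute its truth value. Apply the phase $-1$ if all equations hold, and uncompute. This program agrees on $\mathcal S$ with the one that only allocates the ancillas exactly when the system has no solution. ∎

## 7 Related Work

*Automata-Based Verifiers.* The closest decision procedures are those of Abdulla et al. [1] and Chuklanov [7]. Both rely on finite-dimensional linear algebra. They handle bitwise circuits and have efficient implementations, but neither covers the exact QFT at all sizes.

*Path Sums and Deductive Verifiers.* Our representation is a word-level variant of Amy's path sums [2]. Qbricks [6] and VQO [11] prove Fourier-based programs correct for all sizes, with user guidance. Van den Nest [18] efficiently simulates circuits of Fourier transforms, automorphisms, and quadratic phases over a given finite abelian group. That class excludes general comparisons, which are the source of our incomplete sums.

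*Gauss Sums over Polytopes.* Malikiosis, Robins and Zhang [13] evaluate such sums for polytopes with tiling symmetry. Bardavid and Lawrence [4] prove a structural conjecture for positive definite forms in dimensions one and two. Integral representations go back to Mordell [15]. Borel resummation and asymptotic expansions are known for related quantum invariants of 3-manifolds [3, 16]. We know of no earlier cutoff theorem, or analogue of the Skolem–Mahler–Lech theorem [10], for these finite sums with arbitrary quadratic forms and polytopes.

*Proof Techniques.* Approaching a rational number along a family of fractions is central to Zagier's quantum modular forms [20]. Extrapolating from zeros and then taking a norm is a standard step in transcendence proofs. The $\log^2M$ in (5) parallels the average sum of partial quotients found by Yao and Knuth [19]. Continuing an integral by transporting its chain is classical [12, 17]. What we add in Appendix A is uniformity in the linear part of the phase.

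## A Proof of the Interpolation Theorem

Write $P=Q+L$, with $Q$ a quadratic form and $L$ linear. The letter $C$ denotes computable constants that depend only on $P$, $D$, and the bound on $|v|$.

For $I,J\subseteq\{1,\dots,k\}$, consider the integer matrix $T=T_{I,J}$ defined by
$$Tz=\bigl((z_j)_{j\in I},(\partial_jQ(z))_{j\in J}\bigr).$$
Choose a rational matrix $T^+$ with $TT^+T=T$. Let $\Delta$ be the square of a common denominator of all the $T^+$, and set $q=\Delta D$.

The image of $T$ is the kernel of an integer matrix. So we can compute $\varepsilon\in(0,1/4)$ such that, for all $I,J$, an integer vector within $\varepsilon$ of $T\mathbb C^k$ lies in $T\mathbb C^k$.

For $m\in\mathbb Z^k$, put
$$\Phi(z)=\Phi_m(z)=\Delta\,(Q(z)-m\cdot z),\qquad g_j(z)=\partial_jQ(z)-m_j .$$
A *wall* is a complex hyperplane $z_j=n$ with $n\in\mathbb Z$. For $s\in\mathbb C\setminus\mathbb Z$, put $\delta(s)=\min(1,\mathrm{dist}(s,\mathbb Z))$. No constant below depends on $m$.

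### A.1 Vector Fields

**Lemma A.1.** *There are smooth vector fields $\xi_s$ on $\mathbb C^k$, depending smoothly on $s\in\mathbb C\setminus\mathbb Z$, such that:*

1. *$\xi_s$ is tangent to every wall;*
2. *$d\Phi(\xi_s)=1$ on $\{\Phi=s\}$;*
3. *$\xi_s$ and its first spatial derivatives are bounded by $C/\delta(s)$;*
4. *$\xi_s$ is real on $\mathbb R^k$ when $s$ is real.*

*Proof.* Choose a radius so small that, on any ball of that radius, each $z_j$ and $g_j$ stays within $\varepsilon/2$ of its value at the centre $z^0$. Let $I$ be the set of $j$ for which $z^0_j$ is within $\varepsilon$ of an integer $n_j$. Let $J$ be the set of $j$ with $|g_j(z^0)|\le\varepsilon$. Only the walls $z_j=n_j$ with $j\in I$ can meet the ball, and $|g_j|\ge\varepsilon/2$ on the ball for $j\notin J$.

If some $j$ lies outside $I\cup J$, take $\eta=(\Delta g_j)^{-1}\partial_j$. Then $d\Phi(\eta)=1$.

Otherwise, consider the integer vector $u=((n_j)_{j\in I},(m_j)_{j\in J})$. It is within $\varepsilon$ of $Tz^0$, so it lies in the image of $T$. The point $z^*=z^0+T^+(u-Tz^0)$ satisfies $Tz^*=u$ and $|z^*-z^0|\le C$. Since $\Phi$ is quadratic,
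$$\Phi(z)-\Phi(z^*)=\frac\Delta2\sum_j(z_j-z_j^*)\bigl(g_j(z)+g_j(z^*)\bigr).$$
At $z=T^+u$, every term on the right vanishes. Hence $\kappa=\Phi(z^*)=\Phi(T^+u)$ is an integer. Define
$$\eta_j(z)=\tfrac12(z_j-z^*_j)\bigl(1+g_j(z^*)/g_j(z)\bigr),$$
omitting the quotient for $j\in J$, where $g_j(z^*)=0$. Then $d\Phi(\eta)=\Phi-\kappa$.

In both cases $\eta$ is holomorphic on the ball, tangent to the walls, and bounded by $C$. Cauchy's estimate bounds its derivatives on the ball of half the radius. Glue the fields $\eta$ from the first case and $\eta/(s-\kappa)$ from the second, using a fixed periodic partition of unity subordinate to the smaller balls. This gives properties 1–3. Averaging $\xi_s(z)$ with $\overline{\xi_{\bar s}(\bar z)}$ preserves them and gives property 4. ∎

### A.2 Sublevel Integrals

Let $E\subset\mathbb R^k$ be a unit cube with integer vertices, and let $A$ be entire. For real $s$, put
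$$V(s)=\int_{E\cap\{\Phi\le s\}}A(y)\,dy .$$
For a path $\gamma$ in $\mathbb C\setminus\mathbb Z$, put $\|\gamma\|=\int_\gamma|ds|/\delta(s)$.

**Lemma A.2.** *The function $V$ is analytic at each $s_0\in\mathbb R\setminus\mathbb Z$. It continues along every path $\gamma$ in $\mathbb C\setminus\mathbb Z$ starting at $s_0$, and the value at the endpoint is bounded by*
$$e^{C\|\gamma\|}\sup\{|A(z)|:\mathrm{dist}(z,E)\le C\|\gamma\|\}.$$

*Proof.* By Lemma A.1, the level set $\{\Phi=s_0\}$ is transverse to every face of $E$. So $\Gamma=E\cap\{\Phi\le s_0\}$ is a compact manifold with corners. Its boundary consists of pieces in walls and a piece $\Sigma$ in the level set.

For smooth $\gamma\colon[0,1]\to\mathbb C\setminus\mathbb Z$, let $f$ be the time-one map of $\dot z=\gamma'(t)\xi_{\gamma(t)}(z)$. It preserves each wall and carries $\{\Phi=s_0\}$ onto $\{\Phi=\gamma(1)\}$. It moves points by at most $C\|\gamma\|$. By Grönwall's inequality, it expands lengths by at most $e^{C\|\gamma\|}$. Thus
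$$\mathcal I(\gamma)=\int_\Gamma f^*\omega,\qquad\omega=A\,dz_1\wedge\dots\wedge dz_k,$$
obeys the stated bound. For real paths the flow preserves $E$ and transports its sublevel sets, so $\mathcal I(\gamma)=V(\gamma(1))$.

Now vary $\gamma$ with a real parameter $u$, keeping its start fixed, and put $X=\partial_uf$. Since $\omega$ is closed, Cartan's formula and Stokes' theorem give $\partial_u\mathcal I=\int_{\partial\Gamma}f^*(\iota_X\omega)$.

A wall $z_j=n$ contributes nothing, because $dz_j$ annihilates both $X$ and its tangent vectors. On the level set we have $\omega=d\Phi\wedge\iota_\xi\omega$, with $\xi=\xi_{\gamma(1)}$. There $d\Phi$ annihilates tangent vectors, and $d\Phi(X)=\partial_u\gamma(1)$. Hence
$$\partial_u\mathcal I=\partial_u\gamma(1)\int_\Sigma f^*(\iota_\xi\omega).$$
So $\mathcal I$ is invariant under homotopies with fixed endpoints, and its differential in the endpoint is complex-linear. It is the required continuation. ∎

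Let $\mathcal M$ denote continuation twice around an integer $\kappa$.

**Lemma A.3.** *The operator $(\mathcal M-1)^{k+1}$ annihilates the branches of $V$ on both sides of $\kappa$.*

*Proof.* By Lemma A.2 and Taylor approximation, we may assume that $A$ is a polynomial. Define $V_{E',A}$ in the same way on each face $E'$ of $E$. We show by induction on $d=\dim E'$ that $V_{E',A}(\kappa\pm t)$ has the form (2) with $p\le d$. This suffices, because $\mathcal M$ fixes $\sqrt t$ and adds $4\pi i$ to $\log t$.

The case $d=0$ is clear. Let $X$ be an affine vector field on the affine hull of $E'$ such that $d\Phi(X)$ is a function $\chi(\Phi)$. For nonintegral $s$, the divergence theorem and the coarea formula give
$$V_{E',\operatorname{div}(AX)}(s)=\chi(s)V'_{E',A}(s)+W(s).\tag{7}$$
Here $W$ is a sum of sublevel integrals of polynomials over the facets of $E'$. By induction it has the form (2) with $p\le d-1$.

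If $\Phi$ has no critical point on the hull, there is a constant $X$ with $d\Phi(X)=1$. By (7) and induction on $\deg A$, the derivative $V'_{E',A}$ is bounded and has the form (2) with $p\le d$. Boundedness excludes terms $t^{-1}\log^\beta t$, so integration does not raise $p$.

Otherwise let $y^*$ be a critical point with value $s^*$, and take $X=y-y^*$. We may assume that $A$ is homogeneous of degree $n$ in $y-y^*$. Then (7) reads
$$(d+n)V_{E',A}-2(s-s^*)V'_{E',A}=W.$$
The integrating factor $|s-s^*|^{-(d+n)/2}$ solves this with one integration, which raises $p$ by at most one. ∎

### A.3 Sums of Oscillatory Integrals

**Lemma A.4.** *Consider countably many triples $(E_\nu,m_\nu,A_\nu)$ as above, with $|A_\nu(z)|\le H_\nu e^{C\,\mathrm{dist}(z,E_\nu)}$. Suppose $\Phi_{m_\nu}(E_\nu)$ lies in an interval of length $W_\nu\ge1$ with integer endpoints, and $H=\sum H_\nu W_\nu<\infty$. Then for each real $\mu_0$ there is a tame $\rho$ with $|\rho(t)|\le CHe^{Ct}$ and*
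$$\sum_\nu\int_{E_\nu}A_\nu(y)\,e(\mu\Phi_{m_\nu}(y))\,dy=\mu\hat\rho(\mu)\qquad(\mu\in\mu_0+\mathbb Z,\ \mu\ge C).$$

*Proof.* Fix one triple, with interval $[\kappa_-,\kappa_+]$. By Fubini's theorem,
$$\int_EA\,e(\mu\Phi)=e(\mu\kappa_+)V(\kappa_+)-2\pi i\mu\sum_{\kappa=\kappa_-}^{\kappa_+-1}\int_\kappa^{\kappa+1}e(\mu s)V(s)\,ds .$$
Let $V_\kappa$ be the continuation of $V$ from $(\kappa,\kappa+1)$ to the upper half-plane.

Every point $s$ above $[\kappa,\kappa+1]$ can be reached from that interval by a path with $\|\gamma\|\le2+2\,\mathrm{Im}\,s$. Within distance $1/2$ of an endpoint, use a circular arc around it. Elsewhere, go up from the midpoint and then horizontally. Lemma A.2 gives $|V_\kappa(s)|\le CH_\nu e^{C\,\mathrm{Im}\,s}$ on this half-strip.

For $\mu\ge C$, we may therefore replace each interval by the two vertical rays above its endpoints. Since $e(\mu\kappa)=e(\mu_0\kappa)$, the integral equals $\mu\hat\rho_\nu(\mu)$, where
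$$\frac{\rho_\nu(t)}{2\pi}=e(\mu_0\kappa_+)V(\kappa_+)+\sum_\kappa e(\mu_0\kappa)\bigl(V_\kappa(\kappa+it)-e(\mu_0)V_\kappa(\kappa+1+it)\bigr).$$
The sum $\rho=\sum\rho_\nu$ obeys the stated bound. By Lemma A.2 and the periodicity of $\delta$, it converges uniformly on a complex neighbourhood of each $t>0$. So it is analytic.

It remains to prove (2). An arc of angle $\theta$ and radius below $1/2$ around an integer has $\|\gamma\|=|\theta|$. Hence the series converges uniformly and boundedly on every sector of finite opening in the universal cover of $0<|t|<1/2$. By Lemma A.3, $(\mathcal M-1)^{k+1}\rho=0$, where $\mathcal M$ now acts around $t=0$.

In general, suppose $(\mathcal M-1)^{p+1}f=0$ and $f$ grows at most polynomially in $1/|t|$ on such sectors. Then $h=(\mathcal M-1)^pf$ is $\mathcal M$-invariant, so it is meromorphic in $\sqrt t$. Subtracting $h\log^pt/(p!(4\pi i)^p)$ from $f$ lowers $p$. Induction gives (2). ∎

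### A.4 From Sums to Integrals

*Proof of Theorem 5.3.* Split $[0,DN)^k$ into the $D^k$ boxes on which $\tau=\lfloor x/N\rfloor$ is constant. On each box, $v(x\bmod D,\tau)\,e(bP(x)/c)$ is periodic modulo $cD$. Expand it in the characters $e(-h\cdot x/cD)$ with $h\in[0,cD)^k$. The coefficients are independent of $N$ and bounded by $\max|v|$. We must then sum
$$f(x)=e\!\left(\frac{\ell P(x)}{cDN}-\frac{h\cdot x}{cD}\right)$$
over each box. The Euler–Maclaurin formula of order three, applied in every coordinate, gives
$$\sum_{x\in\text{box}}f(x)=\int_{\text{box}}\ \prod_{j=1}^k\Bigl(1-\frac{\partial_j}2+\frac{\partial_j^2}{12}-\sum_{n_j\ne0}\frac{e(n_jx_j)}{(2\pi in_j)^3}\,\partial_j^3\Bigr)f(x)\,dx,$$
with absolutely convergent series.

Substitute $x=Ny/\ell$. Then $dx=(qc\mu)^k\,dy$, and each box becomes a union of unit cubes in $[0,D\ell]^k$. For $n\in\mathbb Z^k$,
$$e(n\cdot x)f(x)=e\bigl(L(y)/cD\bigr)\,e\bigl(\mu\Phi_m(y)\bigr),\qquad m=h-cDn .$$
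Writing $L(x)=\sum L_jx_j$, the first and second $x$-derivatives of the phase of $f$ are
$$\frac{\partial_jQ(y)-h_j}{cD}+\frac{L_j}{c^2Dq\mu}\qquad\text{and}\qquad\frac{\partial_i\partial_jQ}{c^2Dq\mu}.$$
So each derivative of $f$ that occurs is $f$ times a polynomial in $y$ and $1/\mu$ of degree at most $3k$. Its coefficients are bounded by $C$ and independent of $N$. Collecting terms,
$$S_{b,c,\ell}(N)=(qc\mu)^k\sum_{p=0}^{3k}\mu^{-p}\sum_{h,E,n}\int_EA_{p,h,E,n}(y)\,e\bigl(\mu\Phi_{h-cDn}(y)\bigr)\,dy .$$

The amplitudes $A_{p,h,E,n}$ are entire and independent of $N$. They satisfy the hypotheses of Lemma A.4 with
$$H_\nu\le C\ell^{3k}\prod_j(1+|n_j|)^{-3},\qquad W_\nu\le Cc\ell\,(1+|n|).$$
There are $(cD)^k$ vectors $h$ and $(D\ell)^k$ cubes $E$, so $\sum H_\nu W_\nu\le(2c\ell)^C$.

Fixing $N$ modulo $qc\ell$ fixes $\mu$ modulo $1$. Apply Lemma A.4 for each $p$, and absorb the factor $\mu^{-p}$ by applying $\rho\mapsto2\pi\int_0^t\rho$ a total of $p$ times. Adding the results and multiplying by $(qc)^k$ gives a tame $\rho$ with $|\rho(t)|\le(2c\ell)^Ce^{Ct}$ and $S_{b,c,\ell}(N)=\mu^{k+1}\hat\rho(\mu)$. ∎
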